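\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\alg}{\textsf{MFC-Approx}}

\title{Branch Pruning and a Short Proof of the Approximation Guarantees for Metric Forest Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metric forest completion asks for the lightest spanning tree of a finite metric space that contains a given forest. Veldt et al.\ (2025) gave an algorithm that uses only edges touching one representative point per component, and proved that it is a $2.62$-approximation. A 2026 follow-up simplified the analysis and lowered the factor to $2$. We give a simpler proof, based on one fact: the edges added by the algorithm weigh no more than any tree containing the representatives. This follows from a one-paragraph induction, and the factor $2$ is immediate. The same fact shows that the algorithm is a $(\gamma+1)$-approximation for the metric minimum spanning tree problem, where $\gamma$ is the overlap parameter of the forest. This improves the previous factor $2\gamma$ and is tight for every $\gamma \geq 1$.
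\end{abstract}

\section{Introduction}
\label{sec:intro}
Minimum spanning trees (MSTs) are among the oldest objects of combinatorial optimization~\cite{kruskal}, and MSTs of metric spaces underlie single-linkage clustering~\cite{gower}. For large datasets the obstacle to computing them is the number of distances involved. In a general metric space on $n$ points, even a constant-factor approximate tree requires $\Omega(n^2)$ distance queries~\cite{indyk}.

Veldt et al.~\cite{veldt25} proposed to get around this barrier by starting from a heuristic forest with $t$ components. Their algorithm \alg{} joins the components using $O(nt)$ queries. Their main theorem says that the result is within a factor $(3+\sqrt5)/2 < 2.62$ of the best tree containing the forest. A companion theorem compares the result with a true MST, in terms of a parameter $\gamma \geq 1$ that measures the quality of the forest. The simplest earlier proof we know of is in the follow-up paper~\cite{veldt26}, which obtains the factors $2$ and $2\gamma$. Both analyses compare the algorithm's connections between components with the optimal connections, and charge the difference to the trees of the forest.

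\paragraph{The present work: pruning one branch at a time.}
We skip that comparison. We take any tree through the representatives and repeatedly cut off a branch, which pays for one edge joining two components. The argument never looks at the edges of the forest or at an optimal way to complete it. It gives the following.
\begin{itemize}[leftmargin=12pt,itemsep=0pt]
\item \textbf{One lemma.} The forest can be completed, using edges that touch representatives, for at most the weight of any tree containing the representatives (Lemma~\ref{lem:prune}).
\item \textbf{The completion guarantee.} Applied to an optimal completed tree, the lemma proves the main theorem of~\cite{veldt25}, with the sharp factor $2$ of~\cite{veldt26} (Theorem~\ref{thm:main}).
\item \textbf{A better learning-augmented guarantee.} Applied to an MST, it gives the factor $\gamma+1$ (Theorem~\ref{thm:learning}), which is exact for this algorithm (Theorem~\ref{thm:tight}).
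\end{itemize}

\section{Technical Preliminaries}
\label{sec:prelims}
Let $(\X,d)$ be a finite metric space. We write $G_\X$ for the complete graph on $\X$ in which the edge $(x,y)$ has weight $d(x,y)$, and $T_\X$ for an MST of $G_\X$. The total weight of an edge set or subgraph $F$ is $w(F)$. In a rooted tree, the \emph{subtree} of a node consists of that node and all its descendants.

\section{Metric Forest Completion}
\label{sec:mfc}
The definitions in this section are from~\cite{veldt25}.

\subsection{The MFC problem}
The input is a partition $\PP=\{P_1,\dots,P_t\}$ of $\X$ into nonempty \emph{components}, with an arbitrary spanning tree $T_i$ on each $P_i$. These trees form the \emph{initial forest}, whose edge set is $E_t$. The component containing a point $x$ is $P(x)$.

A set $M$ of edges between different components \emph{completes} $\PP$ if $(\X,M)$ becomes connected when each component is contracted to a node. Equivalently, $E_t\cup M$ connects $\X$. \textsc{Metric Forest Completion} (MFC) asks for such an $M$ minimizing $w(E_t)+w(M)$. An optimal solution gives a lightest spanning tree containing $E_t$, which we call $T^*$.

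\subsection{The overlap parameter}
For a spanning tree $T$, let $T(\PP)$ be the set of its edges that have both endpoints in one component. The \emph{$\gamma$-overlap} of the initial forest is
\begin{equation}
\label{eq:gamma}
\gamma=\frac{w(E_t)}{\max\{w(T(\PP)) : T \text{ is an MST of } G_\X\}}.
\end{equation}
Statements involving $\gamma$ assume that the denominator is positive.

\section{Approximate Completion Algorithm}
\label{sec:algs}
We analyze \alg{}~\cite[Algorithm~1]{veldt25} without modification. It has three steps.
\begin{enumerate}[itemsep=0pt]
\item Pick an arbitrary \emph{representative} $s_i\in P_i$ for each $i$. Call an edge a \emph{representative edge} if at least one endpoint is a representative.
\item For each pair $i\neq j$, find a lightest representative edge between $P_i$ and $P_j$. Its weight is
\[
\hat w_{ij}=\min\Big\{\min_{x\in P_i}d(x,s_j),\ \min_{x\in P_j}d(x,s_i)\Big\}.
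\]
\item Compute an MST of the complete graph on $\{1,\dots,t\}$ with weights $\hat w$. Let $\hat M$ be the corresponding edges from Step 2, and return the spanning tree $\hat T$ with edge set $E_t\cup\hat M$.
\end{enumerate}

\subsection{Paying for representative edges with branches}
The following lemma carries the whole analysis. It concerns only the partition and its representatives, and not the trees $T_i$.

\begin{lemma}
\label{lem:prune}
Let $\PP$ be a partition of $\X$ with one representative in each component, and let $T$ be any tree in $G_\X$ that contains all the representatives. Then some set $M$ of representative edges completes $\PP$ and satisfies $w(M)\leq w(T)$.
\end{lemma}
\begin{proof}
We use induction on $t=|\PP|$, taking $M=\emptyset$ when $t=1$. For $t\geq2$, root $T$ anywhere and let $x$ be a deepest node whose subtree contains at least two representatives. At least one of them, say $s$, is not in $P(x)$. Cut off the subtree of the child of $x$ that leads to $s$. By the choice of $x$, this removes no representative other than $s$, so the remaining tree $T'$ contains the other $t-1$. Merge $P(s)$ into $P(x)$, keeping the representative of $P(x)$. By induction, a set $M'$ of representative edges with $w(M')\leq w(T')$ completes the merged partition. Then $M=M'\cup\{(s,x)\}$ completes $\PP$. All edges on the path from $s$ to $x$ in $T$ were removed, so the triangle inequality gives $w(M)\leq w(T')+d(s,x)\leq w(T)$.
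\end{proof}

The algorithm does at least as well as the set in the lemma, as its description shows (this is also noted in~\cite{veldt26}).

\begin{observation}
\label{obs:opt}
If a set $M$ of representative edges completes $\PP$, then $w(\hat M)\leq w(M)$.
\end{observation}
\begin{proof}
The pairs $\{i,j\}$ of components joined by $M$ contain a spanning tree on $\{1,\dots,t\}$, and an edge of $M$ between $P_i$ and $P_j$ weighs at least $\hat w_{ij}$. So $w(M)$ is at least the weight of an MST for $\hat w$, which is $w(\hat M)$.
\end{proof}

\subsection{Main approximation guarantees}
Lemma~\ref{lem:prune} and Observation~\ref{obs:opt} show that every spanning tree $T$ of $G_\X$ satisfies
\begin{equation}
\label{eq:key}
w(\hat T)=w(E_t)+w(\hat M)\leq w(E_t)+w(T).
\end{equation}
Choosing $T=T^*$ proves the main theorem of~\cite[Theorem~4.2]{veldt25}, with $2$ in place of $(3+\sqrt5)/2$.

\begin{theorem}
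\label{thm:main}
For every initial forest and every choice of representatives,
\[
w(T^*)\leq w(\hat T)\leq 2\,w(T^*).
\]
\end{theorem}
\begin{proof}
The first inequality holds because $\hat T$ is a spanning tree containing $E_t$. The second follows from~\eqref{eq:key} with $T=T^*$, since $E_t\subseteq T^*$.
\end{proof}

Choosing $T=T_\X$ gives the learning-augmented guarantee.

\begin{theorem}
\label{thm:learning}
For every initial forest with overlap $\gamma$ and every choice of representatives,
\[
w(T_\X)\leq w(\hat T)\leq(\gamma+1)\,w(T_\X).
\]
\end{theorem}
\begin{proof}
The first inequality holds because $\hat T$ is a spanning tree. The denominator in~\eqref{eq:gamma} is at most $w(T_\X)$, so $w(E_t)\leq\gamma\,w(T_\X)$. Now apply~\eqref{eq:key} with $T=T_\X$.
\end{proof}

Since $\gamma+1\leq\frac12\big(2\gamma+1+\sqrt{4\gamma+1}\big)$, this implies~\cite[Theorem~4.3]{veldt25} exactly as stated there.\footnote{The proof in~\cite{veldt25} chooses its factor $\beta$ to solve $\beta=\gamma(1+\beta/(\beta-1))$. The relevant root has $\sqrt{4\gamma^2+1}$ where the statement has $\sqrt{4\gamma+1}$. The stated factor is the smaller of the two for $\gamma>1$, and is also smaller than $2\gamma$ for $\gamma>2$. Theorem~\ref{thm:learning} confirms it for all $\gamma$.}

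\subsection{Tightness}
The factor $2$ is shown to be tight in~\cite[Theorem~3]{veldt26} using forests with $\gamma=1$, where $2\gamma$ and $\gamma+1$ agree. The next example handles every $\gamma$. It is not needed for the proofs above.

\begin{theorem}
\label{thm:tight}
For every real $\gamma\geq1$, there are initial forests with overlap exactly $\gamma$, and choices of representatives, for which $w(\hat T)/w(T_\X)$ is arbitrarily close to $\gamma+1$.
\end{theorem}
\begin{proof}
Choose a finite set $A\subset(0,1]$ that contains $1$ and whose elements sum to $\gamma$. Fix $\varepsilon>0$ and form a star from $t$ segments of length $1+\varepsilon/2$ glued at one end, with the path metric. On segment $i$, let $s_i$ be the free end, and let $P_i$ consist of $s_i$ and the point at distance $a$ from $s_i$ for each $a\in A$. Let $\X=\bigcup_i P_i$, and let $T_i$ join $s_i$ directly to every other point of $P_i$. Then $w(E_t)=t\gamma$ and every $\hat w_{ij}$ equals $1+\varepsilon$.

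Consider the edges between consecutive points of a segment, together with the edges of weight $\varepsilon$ between the innermost points of different segments. Any other edge has the same weight as a path of at least two of these joining its endpoints. It is therefore strictly heaviest on a cycle and lies in no MST. Hence every MST consists of a path of weight $1$ in each $P_i$ and $t-1$ edges of weight $\varepsilon$ between components. The overlap is thus $t\gamma/t=\gamma$, and
\[
\frac{w(\hat T)}{w(T_\X)}=\frac{t\gamma+(t-1)(1+\varepsilon)}{t+(t-1)\varepsilon},
\]
which tends to $\gamma+1$ as $t\to\infty$ and $\varepsilon\to0$.
\end{proof}

\section{Related Work}
\label{sec:related}

\paragraph{Earlier analyses of \alg{}.}
The problem, the algorithm and the overlap parameter are due to Veldt et al.~\cite{veldt25}. Their proof sorts pairs of components by whether $\hat w_{ij}$ is within a factor $\beta$ of the true distance between them. It then compares MSTs for two auxiliary weight functions and optimizes over $\beta$.

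The closest work is~\cite[Theorem~1 and Corollary~2]{veldt26}, which removes those steps. Specialized to one representative per component, that proof proceeds as follows.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Identify $T^*$ with an MST of the graph of true distances between components.
\item Assign the edges of that MST to distinct components by recursively removing leaves.
\item Move one endpoint of each edge to a representative, at a cost bounded by the radius of the assigned component, and sum these bounds.
\item Bound each radius by the weight of the corresponding tree $T_i$.
\item For the learning-augmented bound, split an MST of $G_\X$ into internal and crossing edges to prove $w(T^*)\leq\gamma\,w(T_\X)$.
\end{enumerate}
Our proof also has a recursion and uses the triangle inequality, but these make up the entire argument. It needs no distances between components, no radii and no structure of $T^*$ beyond $E_t\subseteq T^*$. Step (v) disappears because the lemma applies to an MST directly, and this is why $2\gamma$ improves to $\gamma+1$. On the other hand, \cite{veldt26} proves an instance-specific bound for several representatives per component, which we do not recover.

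\paragraph{Decomposing trees with terminals.}
Choosing a deepest node with two terminals below it is a standard device. It is used to pair terminals of a tree by edge-disjoint paths, and in the spider decomposition of Klein and Ravi~\cite{kleinravi}. Replacing tree paths by direct edges is also classical. For example, it shows that an MST on a set of terminals weighs at most twice any tree containing them~\cite{kmb}. Applied to the representatives, that bound gives only a factor $3$ for MFC. What Lemma~\ref{lem:prune} adds is that a path may stop at the branching point $x$, because $x$ already belongs to a component and one of two representatives must lie outside it. No edge of the tree is then charged twice.

\section{Conclusions and Discussion}
Both guarantees for \alg{} follow from the fact that its added edges weigh no more than an MST. This fact also suggests a measure of forest quality that does not involve overlap. With $\rho=w(E_t)/w(T_\X)\leq\gamma$, inequality~\eqref{eq:key} places the ratio $w(\hat T)/w(T_\X)$ between $\rho$ and $\rho+1$. So a light forest always yields a good tree, even if it shares few edges with any MST. Theorem~\ref{thm:tight} applies only to \alg{} with arbitrary representatives. It does not settle the question, raised in~\cite{veldt26}, of whether another subquadratic algorithm can beat the factor $2$ for MFC.

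\end{document}
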